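\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\hS{\tilde{\mathfrak S}}
\newcommand\hA{\tilde{\mathfrak A}}
\newcommand\G{\operatorname G}
\newcommand\dF{d^{\F}}
\newcommand\assume[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}

\title{Spin blocks of symmetric groups of arbitrary defect\\and their decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decomposition numbers for spin representations of symmetric and alternating groups in odd characteristic $p$. General results on this problem usually merge associate characters. We show how to separate them: in every block, the full decomposition matrices of both double covers are obtained by evaluating a single matrix of graded decomposition numbers at $q=1$ and at $q=\sqrt{-1}$.

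We then find most columns of this matrix when $p$ is large. In every block of bar-weight $w$, a proportion at least $1-6w^2/(p-1)$ of the columns are given by a closed formula, as a sum over the vertices of a polytope. This extends the formula of Fayers for canonical basis coefficients in defect~$2$ to generic columns in every defect, and gives actual decomposition numbers. In particular the Leclerc--Thibon conjecture, though false in general, holds for almost all columns in any fixed defect.
\end{abstract}

\tableofcontents

\section{Introduction}

The decomposition matrices of the double covers $\hS_m$ and $\hA_m$ of the symmetric and alternating groups are known in few cases. The ordinary spin characters go back to Schur (see \cite{hh}), and the irreducible spin modules in odd characteristic $p$ were labelled by Brundan and Kleshchev \cite{bk1,bk2}. M\"uller \cite{mul} found the Brauer trees of the blocks of defect $1$. Fayers, Kleshchev and Morotti \cite{fkm} dealt with RoCK blocks of abelian defect, building on work of Kleshchev and Livesey \cite{kl}.

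The guiding conjecture is due to Leclerc and Thibon \cite{lt}. It predicts decomposition numbers from the canonical basis of the basic module for the quantum group of type $A^{(2)}_{p-1}$. Fayers computed this basis in bar-weight $2$ \cite{f1}, obtaining a spin analogue of Richards's formula \cite{ri}, and later in RoCK blocks \cite{f2}. There are two obstacles to using the canonical basis in general. First, it can have negative coefficients, and an example of Tsuchioka recorded in \cite{f1} shows that the conjecture is false. So the canonical basis is not even known to give a lower bound, as it does for symmetric groups. Second, the conjecture only concerns \emph{reduced} decomposition numbers. When a character and a Brauer character both belong to associate pairs $\chi^\pm$ and $\varphi^\pm$, it predicts the sum $[\chi^+:\varphi^+]+[\chi^+:\varphi^-]$ and says nothing about the two summands. One of the two groups has such pairs in every block.

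We prove two main results. The first (Theorem~\ref{split}) removes the second obstacle in all blocks, whether or not the defect group is abelian. The indecomposable projective modules for the quiver Hecke superalgebra of Kang, Kashiwara and Tsuchioka \cite{kkt} give vectors in the Fock space, with coefficients $\dF_{\la\mu}(q)$. We show that, for a suitable choice of signs,
\[
[\chi_\la^+:\varphi_\mu^\pm]=\tfrac12\Bigl(\dF_{\la\mu}(1)\pm\dF_{\la\mu}(\sqrt{-1})\Bigr)
\]
whenever $\la$ has no part divisible by $p$. All the other decomposition numbers of $\hS_m$ and $\hA_m$ are determined by $\dF_{\la\mu}(1)$. As one consequence we obtain the full decomposition matrices of RoCK blocks of abelian defect.

The second result (Theorem~\ref{main}) computes $\dF_{\la\mu}(q)$ for most $\mu$. To a block of bar-weight $w$ we attach a family of polytopes in $\mathbb R^w$, cut out by a deformation of the reflection arrangement of type $C_w$. The vertices are labelled by strict partitions. We show that a weighted sum of the vertices of each polytope is a canonical basis vector, and is also the class of an indecomposable projective module. The resulting columns of the decomposition matrices consist of $0$s and $1$s (Corollary~\ref{groups}). For fixed $w$ their proportion tends to $1$ as $p$ grows, uniformly over all blocks. We do not determine the remaining columns.

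The closest precedents for the second result, apart from \cite{f1}, concern ordinary symmetric groups. Chuang, Miyachi and Tan \cite{cmt} describe generic canonical basis vectors in type $A^{(1)}$ using parallelotope tilings, and Hemmer and Turek \cite{ht} find columns of the decomposition matrix in every block. Decomposition numbers given by vertices of chambers are familiar from the hypertoric algebras of Braden, Licata, Proudfoot and Webster \cite{blpw}. For the first result, the idea of exchanging a parity for a square root of $-1$ is known from quantum supergroups \cite{cflw}.

Theorem~\ref{split} is proved by a rigidity argument: we exhibit two integer matrices with the same unimodular Gram matrix which agree modulo $2$. For Theorem~\ref{main} we regard blocks as alcoves (compare \cite{we,lq}), so that Scopes--Kessar pairs \cite{ke,f1} become wall crossings. Crossing a wall produces the required projective module together with one unwanted term. We remove this term by reaching the same polytope across two different walls, much as different residues are played against each other in \cite{ft}.

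\section{Combinatorial background}

\assume{We fix an odd integer $h=2n+1\geq3$, and write $\zeta=\sqrt{-1}$.}

We use the conventions of \cite[\S2]{f1}. A partition $\la$ is \emph{$h$-strict} if its repeated positive parts are all divisible by $h$. It is \emph{restricted} if in addition $\la_r-\la_{r+1}\leq h$ for all $r$, with strict inequality when $h\mid\la_r$. We write $n_h(\la)$ for the number of positive parts of $\la$ divisible by $h$.

The \emph{residue} of a node depends only on its column, and follows the repeating pattern $0,1,\dots,n-1,n,n-1,\dots,1,0$ of length $h$. An $i$-node is \emph{addable} (respectively \emph{removable}) if it can be added (respectively removed), possibly together with other $i$-nodes, to give an $h$-strict partition. A \emph{block} is the set of all $h$-strict partitions with a given multiset of residues. Blocks are labelled by pairs $(\tau,w)$, where $\tau$ is an $h$-bar-core and $w\geq0$ is the \emph{bar-weight}; the partitions in the block have size $|\tau|+wh$. The number of restricted partitions in the block equals the number of $n$-tuples of partitions with total size $w$.

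The \emph{abacus} has a position for each non-zero integer, and its \emph{runners} are the congruence classes modulo $h$. Given a strict partition $\la$ and $x>0$, we place a bead at $x$ if $x$ is a part of $\la$, and at $-x$ otherwise. Adding a node in column $c>1$ moves beads from $c-1$ to $c$ and from $-c$ to $1-c$. Adding a node in column $1$ moves a bead from $-1$ to $1$. The bar-cores are the strict partitions in which every bead precedes every empty position on its runner.

\section{The $q$-Fock space}

\subsection{The Fock space and the canonical basis}

We normalise the simple roots of type $A^{(2)}_{2n}$ so that $(\alpha_0,\alpha_0)=2$, $(\alpha_n,\alpha_n)=8$ and $(\alpha_i,\alpha_i)=4$ otherwise. Then $(\alpha_i,\alpha_j)$ is always even. We put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$.

The Fock space has the $h$-strict partitions as a basis. The divided powers of the Chevalley generators act as follows \cite{lt}, \cite[\S3.1]{f1}:
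\begin{equation}\label{faction}
f_i^{(k)}\la=\sum_\nu q_i^{s}\prod_a\bigl(1-(-q^2)^{b_a}\bigr)\,\nu.
\end{equation}
Here $\nu$ runs over the $h$-strict partitions obtained by adding $k$ nodes of residue $i$ to $\la$. Each added node contributes to $s$ the number of addable $i$-nodes of $\nu$ to its left, minus the number of removable $i$-nodes of $\la$ to its left. The product is over those $a\geq1$ for which a node is added in column $ah+1$ but none in column $ah$, and $b_a$ is the multiplicity of $ah$ in $\la$.

Similarly $e_i\la$ is a sum over the partitions $\nu$ obtained by removing one $i$-node. The coefficient of $\nu$ is $q_i^s$, where $s$ is the number of removable $i$-nodes of $\nu$ to the right of this node minus the number of addable $i$-nodes of $\la$ to its right. There is an extra factor $1-(-q^2)^{b_a}$ if the node lies in column $ah$.

Let $V$ be the $\Z[q,q^{-1}]$-span of the \emph{monomials} $f_{i_1}^{(k_1)}\cdots f_{i_r}^{(k_r)}\varnothing$. The \emph{bar involution} of $V$ fixes each monomial and inverts $q$; it commutes with the $e_i$ and $f_i$. The \emph{canonical basis} of $V$ consists of bar-invariant vectors $\G(\mu)=\sum_\la d_{\la\mu}(q)\la$, one for each restricted $\mu$, with $d_{\la\mu}\in\delta_{\la\mu}+q\Z[q]$.

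We use the bilinear form for which distinct partitions are orthogonal and
\begin{equation}\label{norm}
(\la,\la)=\prod_{a\geq1}\prod_{s=1}^{b_a}\bigl(1-(-q^2)^s\bigr).
\end{equation}

\subsection{Specialising at $\sqrt{-1}$}

Observe that \eqref{norm} vanishes at $q=\zeta$ precisely when $n_h(\la)>0$. We need to know that the surviving coefficients are real.

\begin{lemma}\label{real}
Suppose $v\in V$ is bar-invariant and $n_h(\nu)=0$. Then the coefficient of $\nu$ in $v$ takes an integer value at $q=\zeta$.
\end{lemma}

\begin{proof}
Consider the coefficient of $\nu$ in $f_i^{(k)}\la$ at $q=\zeta$. We claim that it is zero if $n_h(\la)>0$, and an integer if $n_h(\la)=0$. This is clear for $i\neq0$, so take $i=0$.

If $ah$ is a part of $\la$, then to reach $\nu$ we must add a node in column $ah+1$ and none in column $ah$. So \eqref{faction} has a factor $1-(-q^2)^{b_a}$, which vanishes at $\zeta$. If $n_h(\la)=0$, then the added nodes outside column $1$ come in pairs, each pair turning a part $ah-1$ into $ah+1$. Column $ah$ then contains no addable node of $\nu$ and no removable node of $\la$, so the two nodes contribute equally to $s$. A node in column $1$ contributes nothing, so $s$ is even. This proves the claim, and hence the lemma for monomials.

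In general write $v=\sum_jc_jv_j$ with each $v_j$ a monomial. Then $2v=\sum_j(c_j+\bar c_j)v_j$, and $c_j+\bar c_j$ is real at $\zeta$. So the value in question is a real element of $\Z[\zeta]$.
\end{proof}

\section{Quiver Hecke superalgebras}

\subsection{Graded decomposition numbers}

Let $\F$ be an algebraically closed field of characteristic other than $2$. Each block has a cyclotomic quiver Hecke superalgebra $R$ over $\F$, of type $A^{(2)}_{2n}$ and highest weight $\Lambda_0$ \cite{kkt}. It is generated by idempotents $e(\bi)$, indexed by the orderings $\bi$ of the residues of the block, and elements $y_k$ and $\psi_k$. The element $y_ke(\bi)$ has degree $(\alpha_{i_k},\alpha_{i_k})$, and is odd if and only if $i_k=0$. The element $\psi_ke(\bi)$ has degree $-(\alpha_{i_k},\alpha_{i_{k+1}})$, and is odd if and only if $i_k=i_{k+1}=0$; left multiplication by $\psi_k$ interchanges entries $k$ and $k+1$ of the idempotent.

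We quote the following facts. They come from the categorification theorem of Kang, Kashiwara and Oh \cite{kko} and the graded dimension formula; see \cite{kl,k2} for accounts in this type.
\begin{itemize}
\item[(R1)]
The Grothendieck group of graded projective supermodules, summed over all blocks and taken modulo change of parity, is isomorphic to $V$, with $[Re(\bi)]=f_{i_m}\cdots f_{i_1}\varnothing$. The operators $e_i^{(k)}$ and $f_i^{(k)}$ send classes of projectives to classes of projectives. Up to shifts of degree and parity, the indecomposable projectives are modules $P(\mu)$ labelled by the restricted partitions, and we normalise them so that $[P(\mu)]$ is bar-invariant. No simple supermodule is isomorphic to its parity shift by an even map.
\item[(R2)]
The space of all homomorphisms between projectives $P$ and $Q$ has graded dimension $(\overline{[P]},[Q])$.
\item[(R3)]
The coefficient of $\G(\mu)$ in $[P(\mu)]$ is $1$.
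\end{itemize}
Property (R3) holds because both bases are labelled through the same crystal. The monomial read off from the string parametrisation of $\mu$ expands in either basis as the vector labelled $\mu$ plus vectors with lexicographically larger strings.

We define the \emph{graded decomposition numbers} $\dF_{\la\mu}(q)\in\Z[q,q^{-1}]$ by
\[
[P(\mu)]=\sum_\la\dF_{\la\mu}(q)\,\la.
\]

\subsection{Pure vectors}

Say that $v\in V$ is \emph{projective} if it is the class of a projective supermodule (possibly zero). Say that $v$ is \emph{pure} if it is projective and bar-invariant, has coefficients in $\Z[q]$, and is congruent modulo $q$ to a single partition.

\begin{lemma}\label{pure}
If $v$ is pure and congruent to $\mu$, then $\mu$ is restricted and $v=\G(\mu)=[P(\mu)]$.
\end{lemma}

\begin{proof}
Write $v=\sum c_\nu\G(\nu)$, with each $c_\nu$ bar-invariant. Looking at the lowest power of $q$ occurring shows that the $c_\nu$ are constant, and reducing modulo $q$ gives $v=\G(\mu)$. By (R2) the corresponding module has an endomorphism algebra of graded dimension $(v,v)\in1+q\Z[q]$, so is indecomposable. By (R3) it is $P(\mu)$.
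\end{proof}

\begin{lemma}\label{two}
Suppose $E$ and $E'$ are distinct pure vectors, $v\in V$, and $\gamma,\gamma'\in\Z[q,q^{-1}]$. If $v+\gamma E$ and $v+\gamma'E'$ are both projective, then so is $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pure}, $E$ and $E'$ are distinct members of the basis $\{[P(\mu)]\}$. So each coefficient of $v$ in this basis equals the corresponding coefficient of $v+\gamma E$ or of $v+\gamma'E'$, and hence lies in $\Z_{\geq0}[q,q^{-1}]$.
\end{proof}

\section{Associate characters}\label{assoc}

\assume{\textbf{Assumptions and notation in force for Section~\ref{assoc}}

$\F$ has characteristic $p=h$. We fix a block of partitions of $m\geq4$, each having $r$ nodes of non-zero residue. If $r$ is odd we put $(\Gamma,\Gamma')=(\hS_m,\hA_m)$, and if $r$ is even we put $(\Gamma,\Gamma')=(\hA_m,\hS_m)$.}

\subsection{Spin characters}

The \emph{associate} of a character of $\hS_m$ is its product with the sign character. The associate of a character of $\hA_m$ is its conjugate under $\hS_m$. We write $\chi^\circ$ for the restriction of $\chi$ to $p$-regular elements.

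A strict partition $\la$ of $m$ with $l$ parts labels an associate pair of irreducible spin characters of $\hS_m$ if $m-l$ is odd, and of $\hA_m$ if $m-l$ is even. It labels a single character of the other group. The difference of the two characters in the pair is non-zero, and is supported on elements of cycle type $\la$ \cite[Theorem~8.7]{hh}. A row of $\la$ contains an odd number of $0$-nodes unless its length is divisible by $h$, so $m-l\equiv r+n_h(\la)\pmod2$. Thus $\la$ labels a pair $\chi^\pm_\la$ for $\Gamma$ precisely when $n_h(\la)$ is even.

A restricted partition $\mu$ in our block labels an associate pair $\varphi_\mu^\pm$ of irreducible Brauer characters of $\Gamma$, and a single one for $\Gamma'$ \cite{bk1,k1}. These are related to $R$ as follows \cite{kkt,kl}.
\begin{itemize}
\item[(R4)]
The spin superblock of $\F\hS_m$ is Morita superequivalent to $R$ if $r$ is even, and to the tensor product of $R$ with a Clifford superalgebra of rank $1$ if $r$ is odd. The projective module obtained by successive $i_1$-, \dots, $i_m$-induction corresponds to a multiple of $Re(\bi)$, and the multiple is independent of $\bi$.
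\end{itemize}
In both cases the modules in our block of $\F\Gamma$ correspond to ungraded $R$-supermodules with even homomorphisms. Taking associates corresponds to changing parity, and the heads of $P(\mu)$ and its parity shift give $\varphi_\mu^\pm$.

Let $\hat\chi_\la$ be the character of $\hS_m$ labelled by $\la$ if there is only one, and $1/\sqrt2$ times the sum of the two otherwise. Define $\hat\varphi_\mu$ in the same way. The \emph{reduced decomposition numbers} of \cite{f1} are given by $\hat\chi_\la^\circ=\sum_\mu D_{\la\mu}\hat\varphi_\mu$. The next lemma is the calculation underlying the conjecture in \cite{lt}, which asserts the same formula with $d_{\la\mu}$ in place of $\dF_{\la\mu}$.

\begin{lemma}\label{reduced}
$D_{\la\mu}=2^{n_h(\la)/2}\dF_{\la\mu}(1)$ for every strict $\la$.
\end{lemma}

\begin{proof}
Put $q=1$, and define $\iota(\la)=2^{n_h(\la)/2}\hat\chi_\la$ if $\la$ is strict, and $\iota(\la)=0$ otherwise. By \eqref{norm}, $\iota$ preserves inner products. The branching rule says that $\hat\chi_\la$ induces to a sum over the strict partitions $\nu$ with one more node, in which $\hat\chi_\nu$ has coefficient $1$ if the new node is in column $1$, and $\sqrt2$ otherwise. Comparing with \eqref{faction}, we see that $\iota$ takes $f_0$ to $0$-induction, and $\sqrt2f_i$ to $i$-induction for $i\neq0$. So by (R1) and (R4) we have $\iota[P(\mu)]=c\sum_\la D_{\la\mu}\hat\chi_\la$ for some $c>0$. By (R2) and Brauer reciprocity, both $\iota[P(\mu)]$ and $\sum_\la D_{\la\mu}\hat\chi_\la$ have squared norm $\dim\operatorname{End}P(\mu)$. Hence $c=1$.
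\end{proof}

\subsection{The full decomposition matrices}

Here is our first main theorem.

\begin{thm}\label{split}
The signs in the labels $\chi^\pm_\la$ and $\varphi^\pm_\mu$ can be chosen so that the following hold for all strict $\la$ and restricted $\mu$ in the block. Write $k=n_h(\la)$.
\begin{enumerate}
\item If $k=0$, then for $\epsilon,\epsilon'=\pm$,
\[
[\chi_\la^\epsilon:\varphi_\mu^{\epsilon'}]=\tfrac12\bigl(\dF_{\la\mu}(1)+\epsilon\epsilon'\,\dF_{\la\mu}(\zeta)\bigr).
\]
\item If $k>0$, then each character of $\Gamma$ labelled by $\la$ contains each of $\varphi_\mu^\pm$ with multiplicity $2^{\lfloor(k-1)/2\rfloor}\dF_{\la\mu}(1)$.
\item Each character of $\Gamma'$ labelled by $\la$ contains the Brauer character labelled by $\mu$ with multiplicity $2^{\lfloor k/2\rfloor}\dF_{\la\mu}(1)$.
\end{enumerate}
\end{thm}

If $k>0$ is even, then elements of cycle type $\la$ are $p$-singular, so $\chi_\la^+$ and $\chi_\la^-$ have the same reduction. Given this, parts (2) and (3) follow from Lemma~\ref{reduced} by Clifford theory. In the same way,
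\begin{equation}\label{sum}
[\chi_\la^+:\varphi_\mu^+]+[\chi_\la^+:\varphi_\mu^-]=\dF_{\la\mu}(1)\qquad\text{if }k=0.
\end{equation}
So it remains to compare the two matrices
\[
\Delta_{\la\mu}=[\chi_\la^+:\varphi_\mu^+]-[\chi_\la^+:\varphi_\mu^-],\qquad N_{\la\mu}=\dF_{\la\mu}(\zeta),
\]
whose rows are indexed by the $\la$ with $n_h(\la)=0$. By Lemma~\ref{real}, $N$ has integer entries.

\begin{lemma}\label{unimod}
$\Delta$ is square and invertible over $\Z$.
\end{lemma}

\begin{proof}
We have $(\chi_\la^+-\chi_\la^-)^\circ=\sum_\mu\Delta_{\la\mu}(\varphi_\mu^+-\varphi_\mu^-)$. For $n_h(\la)=0$ the left-hand sides are non-zero with disjoint supports, so are linearly independent. On the other hand, $\varphi_\mu^+$ is an integer combination of reductions of ordinary characters in its block. Subtracting the associate of such an expression writes $\varphi_\mu^+-\varphi_\mu^-$ as an integer combination of the left-hand sides. So $\Delta$ is the transition matrix between two bases of a lattice.
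\end{proof}

This gives another proof that these rows form a basis for the differences of Brauer characters; compare the basic sets of Brunat and Gramain \cite{bg}. The next lemma says that the grading on $R$ remembers the parity.

\begin{lemma}\label{mod4}
Let $a(\bi)$ be the sum of $(\alpha_{i_k},\alpha_{i_l})$ over all $k<l$ with $i_k>i_l$. If $x\in e(\bi)Re(\bj)$ is non-zero and homogeneous, with parity $|x|$, then
\[
\deg x\equiv a(\bi)+a(\bj)+2|x|\pmod4.
\]
\end{lemma}

\begin{proof}
Since $a(\bi)$ is even, the congruence is preserved by products, so we check it on generators. If $x$ is $y_ke(\bj)$, or $\psi_ke(\bj)$ with $j_k=j_{k+1}$, then $\bi=\bj$. The degree is $\pm2$ when $x$ is odd, and is divisible by $4$ when $x$ is even. If $x=\psi_ke(\bj)$ with $j_k\neq j_{k+1}$, then $x$ is even and $a(\bi)-a(\bj)=\pm\deg x$.
\end{proof}

\begin{lemma}\label{gram}
The signs in the labels $\varphi_\mu^\pm$ can be chosen so that $\Delta^{\mathrm T}\Delta=N^{\mathrm T}N$.
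\end{lemma}

\begin{proof}
For each $\mu$ choose a word $\bi_\mu$ and an even idempotent $e_\mu\in e(\bi_\mu)Re(\bi_\mu)$ of degree $0$ such that $Re_\mu$ is a shift of $P(\mu)$, say $[Re_\mu]=q^{-s_\mu}[P(\mu)]$. Let $\varphi_\mu^+$ correspond to the head of $Re_\mu$. Define $S_{\mu\nu}$ to be the dimension of the even part of $e_\mu Re_\nu$ minus that of the odd part. These two dimensions are the Cartan invariants of $\Gamma$ for $(\varphi_\mu^+,\varphi_\nu^+)$ and $(\varphi_\mu^+,\varphi_\nu^-)$. So by Brauer reciprocity
\[
S_{\mu\nu}=\sum_\chi[\chi:\varphi_\mu^+]\bigl([\chi:\varphi_\nu^+]-[\chi:\varphi_\nu^-]\bigr)=(\Delta^{\mathrm T}\Delta)_{\mu\nu}.
\]

By (R2), the graded dimension of $e_\mu Re_\nu$ is $q^{s_\mu-s_\nu}([P(\mu)],[P(\nu)])$. Evaluating at $q=\zeta$, and using Lemma~\ref{mod4} and \eqref{norm}, we obtain
\[
S_{\mu\nu}=u_\mu^{-1}u_\nu(N^{\mathrm T}N)_{\mu\nu},\qquad\text{where }u_\mu=\zeta^{a(\bi_\mu)-s_\mu}.
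\]
Write $u_\mu$ as $\epsilon_\mu$ or $\epsilon_\mu\zeta$, with $\epsilon_\mu=\pm1$. Since $S$ and $N$ are real, $u_\mu^{-1}u_\nu$ is real whenever $(N^{\mathrm T}N)_{\mu\nu}\neq0$, and then it equals $\epsilon_\mu\epsilon_\nu$. Now interchange $\varphi_\mu^+$ and $\varphi_\mu^-$ whenever $\epsilon_\mu=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
By Lemmas~\ref{unimod} and~\ref{gram}, $W=N\Delta^{-1}$ is an orthogonal matrix with integer entries, and hence a signed permutation matrix. The integer $\dF_{\la\mu}(1)-\dF_{\la\mu}(\zeta)$ is divisible by $1-\zeta$ in $\Z[\zeta]$, so is even. Together with \eqref{sum} this gives $N\equiv\Delta\pmod2$. So $W$ is congruent to the identity modulo $2$, and is therefore diagonal. Interchanging $\chi_\la^+$ and $\chi_\la^-$ whenever $W_{\la\la}=-1$, we arrange that $\Delta=N$. Part (1) now follows from \eqref{sum}.
\end{proof}

\begin{eg}
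Take $p=5$ and the block with bar-core $(1)$ and bar-weight $2$, so that $\Gamma=\hA_{11}$. The canonical basis vectors in this block are built in \cite[\S\S5, 7]{f1} by applying divided powers to bar-cores, with no subtraction. So they are pure, and $\dF_{\la\mu}=d_{\la\mu}$. In row $\la=(6,4,1)$, the columns $(5,3,2,1)$, $(5^2,1)$, $(6,3,2)$ and $(6,4,1)$ have entries $q^4+q^2$, $q^3+q$, $q^2$ and $1$, and the remaining entry is $0$ \cite[\S10]{f1}. Numbering these columns from $1$ to $4$, we obtain
\[
(\chi_\la^+)^\circ=\varphi_1^++\varphi_1^-+\varphi_2^++\varphi_2^-+\varphi_3^-+\varphi_4^+.
\]
The reduced numbers alone would not show that the two entries $2$ split as $1+1$.
\end{eg}

\begin{cory}\label{rock}
In a RoCK block of bar-weight $w<p$ we have $\dF_{\la\mu}=d_{\la\mu}$. So Theorem~\ref{split} and the formula for $d_{\la\mu}$ in \cite{f2} give the full decomposition matrices for $\hS_m$ and $\hA_m$.
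\end{cory}

\begin{proof}
Kleshchev and Livesey \cite{kl} show that $R$ is graded Morita superequivalent to the wreath superproduct of a Brauer tree superalgebra with the symmetric group of degree $w$. After shifting its indecomposable projectives, this algebra is non-negatively graded with semisimple degree $0$ part. So $([P(\mu)],[P(\mu)])\in1+q\Z[q]$ by (R2). Write $[P(\mu)]=\sum c_\nu\G(\nu)$ with $c_\nu$ bar-invariant. The canonical basis is orthonormal modulo $q$, so the $c_\nu$ are constants with $\sum c_\nu^2=1$. Now apply (R3).
\end{proof}

\section{Cells}

We now return to arbitrary $h$ and $\F$, and set up the combinatorics for our second main theorem.

\subsection{Pins}

Let $\tau$ be a bar-core. On each runner other than runner $0$, take the first empty position $x$, and call $x-h/2$ the \emph{pin} of that runner. By the symmetry of the abacus the pins have the form $\pm Y_1,\dots,\pm Y_n$, with
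\begin{equation}\label{dominant}
0<Y_1<\dots<Y_n.
\end{equation}

We want to move the pins continuously, so we allow $Y$ to be any real vector satisfying \eqref{dominant}. The \emph{walls} are the hyperplanes on which $Y_a\pm Y_b\in h\Z$ (for $a\neq b$) or $2Y_a\in h\Z$, and $Y$ is \emph{generic} if it lies on no wall. Given a generic $Y$, there is an increasing bijection $g:\mathbb R\to\mathbb R$ which commutes with $x\mapsto-x$ and $x\mapsto x+h$, and takes $\pm Y_1,\dots,\pm Y_n$ to the pins of a bar-core. This bar-core is unique, and we call it $\tau(Y)$. All the constructions below are unchanged by applying $g$, and we apply $g$ tacitly when we refer to the abacus.

\subsection{Cells and their vertices}

Take a generic $Y$ and $w\geq0$. Choose integers $1\leq z_1<\dots<z_w\leq n-1$, no two of which are consecutive, and form the box
\[
\{v\in\mathbb R^w\mid Y_{z_j}\leq v_j\leq Y_{z_j+1}\text{ for all }j\}.
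\]
The $w$ intervals here are pairwise disjoint. Cut the box along the hyperplanes
\begin{equation}\label{hyper}
v_l-v_j=h,\qquad v_l+v_j=h\quad(j<l),\qquad 2v_j=h.
\end{equation}
We call the resulting closed polytopes the \emph{cells} of the block $(\tau(Y),w)$. A cell $C$ is specified by the $z_j$ and a choice of side for each hyperplane in \eqref{hyper}. Keeping these data fixed defines a polytope $C(Y)$, possibly empty, for every $Y$.

Given $0<v_1<\dots<v_w$, let $S(v)=\{\pm v_1,\dots,\pm v_w\}$. A \emph{chain} of $v$ is a maximal subset of $S(v)$ of the form $\{x,x+h,\dots,x'\}$. A chain containing $h/2$ equals its own negative, and the other chains come in opposite pairs. Say that $v$ is \emph{anchored} if each chain contains a pin or $h/2$.

The hyperplanes \eqref{hyper} through $v$ correspond, up to sign, to pairs of consecutive members of a chain. The facets of the box through $v$ correspond to the pins in $S(v)$. Since $Y$ is generic, no chain contains two pins, or a pin and $h/2$. So these hyperplanes are independent. It follows that each cell is a simple polytope, and that its vertices are its anchored points.

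If $v$ is anchored, we define a partition $\la(v)$ as follows:
\[
\text{starting from $\tau(Y)$, move a bead from $x-h/2$ to $x'+h/2$ for each chain $\{x,\dots,x'\}$.}
\]
At most one bead moves on each runner. The result is a strict partition in the block $(\tau(Y),w)$, from which $v$ can be recovered. We have $n_h(\la(v))=1$ if $h/2\in S(v)$, and $n_h(\la(v))=0$ otherwise.

Now let $v$ be a vertex of a cell $C$. An edge from $v$ to $v'$ is \emph{descending} if $v'_j<v_j$ for the largest $j$ with $v_j'\neq v_j$. Define $\deg v$ to be twice the number of descending edges from $v$, except that we subtract $1$ if $v$ lies on a hyperplane $2v_j=h$ and $C$ lies on the side $2v_j\leq h$. In this exceptional case the edge leaving that hyperplane is descending. So the lexicographically least vertex (reading coordinates from $v_w$ downwards) has degree $0$, and all others have positive degree. We call it the \emph{lowest} vertex. Finally we put
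\[
\G(C)=\sum_{v}q^{\deg v}\la(v),
\]
summing over the vertices of $C$. If $C$ is empty this is $0$, and if $w=0$ it is $\tau(Y)$.

\subsection{The main theorem}

\begin{thm}\label{main}
Suppose $C$ is a cell with lowest vertex $v$, and let $\mu=\la(v)$. Then $\mu$ is restricted, and for every $\F$,
\[
[P(\mu)]=\G(\mu)=\G(C).
\]
In any block of bar-weight $w$, the proportion of restricted partitions which arise in this way is at least $1-3w^2/n$.
\end{thm}

\begin{eg}
If $\tau=\varnothing$, then $Y_a=a-\frac12$, and the hyperplanes \eqref{hyper} miss every box. So each cell is a cube. For $\epsilon\in\{0,1\}^w$, the partition with parts $n+z_j+\epsilon_j$ and $n+1-z_j-\epsilon_j$ (for $1\leq j\leq w$) has coefficient $q^{2(\epsilon_1+\dots+\epsilon_w)}$.

For a less trivial example, take $h=11$ and $\tau=(10,9,4)$, so that $Y=\frac12(1,5,19,29,31)$. With $z=(1,3)$, the cell between $v_1+v_2=11$ and $v_2-v_1=11$ is a pentagon. Its vertices are $\frac12(3,19)$, $\frac12(5,19)$, $\frac12(1,21)$, $\frac12(1,23)$ and $\frac12(5,27)$, and
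\begin{align*}
\G(C)={}&(15,10,9,7,4)+q^2(15,10,9,8,3)+q^2(16,10,9,6,4)\\
&+q^2(17,10,9,5,4)+q^4(19,10,9,4,3),
\end{align*}
in agreement with the bar-weight $2$ formula in \cite{f1}.
\end{eg}

We prove the last statement of the theorem straight away, assuming the first. We may suppose $n>3w^2$. There are $\binom{n-w}w$ boxes, each containing at least one cell, and different cells give different vectors $\G(C)$. The number of restricted partitions in the block is the coefficient of $x^w$ in
\[
\prod_{k\geq1}(1-x^k)^{-n}=\exp\Bigl(n\sum_{k\geq1}\sigma_1(k)x^k/k\Bigr),
\]
where $\sigma_1(k)$ is the sum of the divisors of $k$. Since $\sigma_1(k)\leq3^{k-1}$, this is at most the coefficient of $x^w$ in $(1-3x)^{-n/3}$. So the proportion is at least
\[
\prod_{j=0}^{w-1}\frac{n-w-j}{n+3j}\geq1-\sum_{j=0}^{w-1}\frac{w+4j}n\geq1-\frac{3w^2}n.
\]

By Lemma~\ref{pure}, it remains to show that $\G(C)$ is bar-invariant and projective. This occupies the next two sections.

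\section{Scopes--Kessar pairs}\label{walls}

\assume{\textbf{Assumptions and notation in force for Section~\ref{walls}}

$Y^0$ lies on exactly one wall, and $Y^-$ and $Y^+$ are generic points very close to $Y^0$, on opposite sides of it.}

The wall has an equation $B-A=kh$, with $k\geq0$ an integer, of one of three types.
\begin{description}
\item[Type I] $A$ and $B$ are pins, and are not of the form $-Y_a,Y_a$.
\item[Type II] $A=h/2$ and $B=Y_a$.
\item[Type III] $A=-Y_a$ and $B=Y_a$, with $Y^0_a\in h\Z$.
\end{description}
We put $\eta=B-A-kh$, and label $Y^\pm$ so that $\eta<0$ at $Y^-$. Let $\Pi$ be the progression $\{A,A+h,\dots,B\}$ at $Y^0$.

We also allow one boundary case of type I, in which $k=0$, $A=Y_z$ and $B=Y_{z+1}$. We will use this only for a cell which has a coordinate between $A$ and $B$. The cell is then empty at $Y^-$, and $\tau(Y^-)$ is understood to be $\tau(Y^+)$.

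At $Y^-$ the runner of $B$ is immediately to the left of the runner of $A$, reading the runners cyclically. In type II we take these to be runners $-1$ and $0$. Number the rows of these two runners so that row $j$ lies at $A+(j-\frac12)h$. In $\tau(Y^-)$ the runner of $B$ has beads in the rows $j\leq k$, and the runner of $A$ in the rows $j\leq0$ (omitting position $0$). Passing to $Y^+$ interchanges the two runners, and also their negatives; in type II it interchanges runners $-1$ and $1$.

So $\tau(Y^+)$ is obtained from $\tau(Y^-)$ by adding all its addable $i$-nodes, for some residue $i$. In types I, II and III we have $0<i<n$, $i=0$ and $i=n$ respectively. Let $\kappa$ be the number of nodes added, so that $\kappa=k$ in type I and $\kappa=2k+1$ in type II. Every partition with bar-core $\tau(Y^-)$ has weight $\kappa$ for the copy of $U_{q_i}(\mathfrak{sl}_2)$ attached to $i$. In this section we abbreviate $e_i$, $f_i$ and $[c]_i$ to $e$, $f$ and $[c]$.

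\subsection{Unexceptional vertices}

Suppose $v$ is anchored at $Y^0$ and $\Pi\not\subseteq S(v)$. Then no chain contains two pins, or a pin and $h/2$. Moving each chain along with its pin, we obtain anchored points $v^\pm$ at $Y^\pm$.

\begin{lemma}\label{unex}
In this situation $e\la(v^-)=0$, $f^{(\kappa)}\la(v^-)=\la(v^+)$ and $e^{(\kappa)}\la(v^+)=\la(v^-)$.
\end{lemma}

\begin{proof}
If there is a chain through $A$, it moves a bead into some row $j\geq1$. If there is a chain through $B$, it moves a bead out of some row $j'\leq k$. These chains do not cover $\Pi$, so $j\leq k$ and $j'\geq1$, and $j<j'$ if both chains exist. Hence in $\la(v^-)$ every bead on the runner of $A$ has a bead immediately to its left. In type II the inequality $j'\geq1$ also shows that no part is congruent to $1$ modulo $h$.

So $\la(v^-)$ has no removable $i$-nodes, and has $\kappa$ addable ones. Adding them all interchanges the runners, giving $\la(v^+)$, and by \eqref{faction} the coefficient is $1$. The last equation holds because $\la(v^-)$ is a highest-weight vector of weight $\kappa$.
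\end{proof}

\subsection{Exceptional vertices}

Now fix the data defining a cell $C$. Write $C^\pm=C(Y^\pm)$, and let
\[
X=\{v\in C(Y^0)\mid\Pi\subseteq S(v)\}.
\]
Each vertex of $C^\pm$ lies close to a vertex of $C(Y^0)$, because it is the solution of a non-singular linear system whose constant terms depend continuously on $Y$. At a vertex $v$ of $C(Y^0)$ outside $X$ the hyperplanes through $v$ are independent. So the only vertices of $C^\pm$ near $v$ are $v^\pm$, and these have equal degrees. Lemma~\ref{unex} deals with all such vertices.

Suppose $X$ is non-empty. The wall is not of type III, since in that case $0\in\Pi$. The intervals defining the box are disjoint, so each member $A+jh$ of $\Pi$ is the value of one particular signed coordinate $u_j=\pm v_l$ throughout $X$. Different $j$ give different $l$.

\begin{lemma}\label{face}
Replace the pins $\pm A,\pm B$ with $\pm(A-h),\pm(B+h)$; in type II, only replace $\pm B$. Then the remaining $w-k-1$ coordinates identify $X$ with a cell for the new pins, evaluated at $Y^0$. Its vertices correspond bijectively to those of the same cell evaluated at $Y^-$.
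\end{lemma}

\begin{proof}
Fix the $u_j$, and consider the inequalities which involve a remaining coordinate $v_l$ and some $u_j$. These compare $v_l$ with $|u_j\pm h|$. Apart from the new pins, these values are absolute values of members of $\Pi$. They lie outside the interval for $v_l$, so the corresponding inequalities hold automatically. The inequalities involving the new pins can only shorten the interval for $v_l$, so that it joins two consecutive pins of the new system. The discarded pins belong to the intervals for $u_0$ and $u_k$, so two different remaining coordinates are still separated by at least two pins. This proves the first statement. The second holds because no remaining coordinate equals $|A|$, so that no chain of a point of the new cell passes through $A$.
\end{proof}

We write $\G(X)$ and $\la(x)$ for the vector and partitions attached to this cell at $Y^-$, and define
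\[
E^-=f\G(X),\qquad E^+=f^{(\kappa+1)}\G(X).
\]
Next we define linear functions
\[
t_0=u_0-A,\qquad t_j=u_j-u_{j-1}-h\quad(1\leq j\leq k),\qquad t_{k+1}=B-u_k,
\]
whose sum is $\eta$. The data for $C$ prescribe the sign of each $t_j$. Let $J^+$ be the set of $j$ for which $t_j\geq0$ is required, and $J^-$ the set of $j$ for which $t_j\leq0$ is required.

Given a vertex $x$ of $X$ and $0\leq j\leq k+1$, let $(x,j)^\pm$ be the anchored point near $x$ at $Y^\pm$ which has $t_j=\eta$ and $t_l=0$ for $l\neq j$, and retains all the other equations satisfied by $x$. The only linear relation among the hyperplanes through $x$ is the one between the $t_j$. So the vertices of $C^\pm$ near $x$ are precisely the points $(x,j)^\pm$ with $j\in J^\pm$.

The next result extends to all $k$ the calculations made for $k=1$ in \cite[\S8.1]{f1}.

\begin{propn}\label{cross}
If $X$ is empty, then $f^{(\kappa)}\G(C^-)=\G(C^+)$ and $e^{(\kappa)}\G(C^+)=\G(C^-)$. Otherwise the following hold.
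\begin{enumerate}
\item $E^\pm$ has coefficients in $\Z[q]$ and is congruent modulo $q$ to a single partition. The partitions occurring in $E^\pm$ are the $\la((x,j)^\pm)$, for all vertices $x$ of $X$ and all $0\leq j\leq k+1$.
\item There are bar-invariant $\gamma^\pm\in\Z[q,q^{-1}]$ such that
\[
f^{(\kappa)}\G(C^-)=\G(C^+)+\gamma^+E^+,\qquad e^{(\kappa)}\G(C^+)=\G(C^-)+\gamma^-E^-.
\]
If $J^-$ is empty, then $\G(C^+)=E^+$.
\end{enumerate}
\end{propn}

\begin{proof}
The first statement follows from Lemma~\ref{unex}. Suppose $X$ is non-empty, and fix a vertex $x$ of $X$. We describe the relevant partitions, then their degrees, and then the action of $e$ and $f$.

\medskip\noindent\emph{The partitions.}
Suppose the chain containing $\Pi$ has $r$ members below $A$ and $s$ members above $B$; in type II we put $r=0$. Define
\[
\rho_0=-r,\qquad\rho_j=j\quad(1\leq j\leq k),\qquad\rho_{k+1}=k+1+s,
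\]
and let $p_j=A+(\rho_j-\frac12)h$ be the position of row $\rho_j$. In $\la(x)$, the rows $\rho_j$ have a bead on the runner of $B$ and none on the runner of $A$. In every other row the two positions are both full or both empty. So $\la(x)$ has no removable $i$-nodes, and its addable $i$-nodes come from the rows $\rho_j$.

Let $c_j$ be the number of addable nodes coming from row $\rho_j$. In type I, $c_j=1$ for all $j$. In type II, $c_0=1$ (the node in column $1$) and $c_j=2$ for $j\geq1$ (the nodes in columns $\rho_jh$ and $\rho_jh+1$). In both cases $\sum c_j=\kappa+2$. The numbers $|p_j|$ are distinct. Write $j\prec l$ if $|p_j|<|p_l|$; this is the left-to-right order of the corresponding nodes.

Put $a_j=\la((x,j)^-)$ and $b_j=\la((x,j)^+)$. At $(x,j)^\pm$ the members $u_0,\dots,u_{j-1}$ are attached to $A$, and $u_j,\dots,u_k$ are attached to $B$. Carrying out the bead moves, we find that $a_j$ is obtained from $\la(x)$ by adding the first node from row $\rho_j$. Similarly $b_j$ is obtained by adding all the addable $i$-nodes except the last one from row $\rho_j$.

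\medskip\noindent\emph{The degrees.}
Suppose $j\in J^\pm$. The edges of $C^\pm$ at $(x,j)^\pm$ are of two kinds. An edge of the first kind releases one of the equations which define $x$ in $X$. It moves the same coordinates in the same direction as the corresponding edge of $X$.

An edge of the second kind releases $t_l=0$ for some $l\neq j$. It translates the part of the chain lying between $p_j$ and $p_l$. If $l\in J^+$ this part moves away from $p_l$, and if $l\in J^-$ it moves towards $p_l$. Its member of largest absolute value is the one next to whichever of $p_j,p_l$ has the larger absolute value, and has the same sign as that number. So the edge is descending if and only if either $l\in J^+$ and $l\succ j$, or $l\in J^-$ and $l\prec j$.

In type I the subtraction of $1$ in the definition of degree applies to $(x,j)^\pm$ if and only if it applies to $x$. In type II it never applies to $x$, and it applies to $(x,j)^\pm$ if and only if $j\neq0$ and $0\in J^-$. Since $q_i=q^2$ in type I and $q_i=q$ in type II, in both cases we get
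\begin{equation}\label{degree}
q^{\deg(x,j)^\pm}=q^{\deg x}q_i^{m_j+n_j},\qquad\text{where}\quad m_j=\sum_{\substack{l\in J^-\\l\prec j}}c_l,\quad n_j=\sum_{\substack{l\in J^+\\l\succ j}}c_l.
\end{equation}

\medskip\noindent\emph{The action.}
Let $L_j=\sum_{l\prec j}c_l$ and $R_j=\sum_{l\succ j}c_l$. The rules in Section~3.1 give
\begin{gather}
f\la(x)=\sum_jq_i^{L_j}a_j,\qquad f^{(\kappa+1)}\la(x)=\sum_jq_i^{R_j}b_j,\qquad ea_j=[c_j]q_i^{-R_j}\la(x),\label{local1}\\
f^{(\kappa)}a_j=(c_j-1)b_j+[c_j]\sum_{l\succ j}q_i^{R_l-R_j+1}b_l+[c_j]\sum_{l\prec j}q_i^{R_l-R_j-1}b_l.\label{local2}
\end{gather}
For the coefficient of $b_l$ in \eqref{local2}, we count the added nodes to the right of the one remaining addable node, and subtract those to the right of the one removable node of $a_j$. When $c_j=2$ and $l\neq j$, one of the added nodes lies in column $\rho_jh+1$. This contributes $q^{-1}(1+q^2)=[2]$.

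Part (1) follows from \eqref{local1}. For part (2), let
\[
g^-=\sum_{j\in J^-}q_i^{m_j+n_j}a_j,\qquad g^+=\sum_{j\in J^+}q_i^{m_j+n_j}b_j,\qquad M=\sum_{j\in J^-}c_j.
\]
If $j\in J^-$, then $n_j-R_j=m_j+c_j-M$, so that
\begin{equation}\label{telescope}
[c_j]q_i^{m_j+n_j-R_j}=\sum_{m_j\leq a<m_j+c_j}q_i^{2a+1-M}.
\end{equation}
As $j$ runs over $J^-$, the index $a$ takes each of the values $0,\dots,M-1$ once. So $eg^-=[M]\la(x)$.

Now consider the coefficient of $b_l$ in $f^{(\kappa)}g^-$. If $l\in J^+$, then by \eqref{local2} and \eqref{telescope} it equals
\[
q_i^{R_l}\Bigl(\sum_{0\leq a<m_l}q_i^{2a+2-M}+\sum_{m_l\leq a<M}q_i^{2a-M}\Bigr)=q_i^{R_l}[M-1]+q_i^{R_l+2m_l-M},
\]
and $R_l+2m_l-M=m_l+n_l$. If $l\in J^-$, then the second sum starts at $a=m_l+c_l$ instead. When $c_l=2$ the first term of \eqref{local2} supplies an extra summand $q_i^{2m_l+2-M}$ inside the bracket. For either value of $c_l$ the bracket is therefore $[M-1]$. We conclude that
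\[
f^{(\kappa)}g^-=g^++[M-1]f^{(\kappa+1)}\la(x).
\]

We multiply by $q^{\deg x}$ and sum over $x$, noting that $M$ does not depend on $x$. Using \eqref{degree}, and Lemma~\ref{unex} for the other vertices, we obtain
\[
e\G(C^-)=[M]\G(X),\qquad f^{(\kappa)}\G(C^-)=\G(C^+)+[M-1]E^+.
\]
If $J^-$ is empty then $M=0$ and $C^-$ is empty, so that $\G(C^+)=E^+$. Finally, $\G(X)$ is killed by $e$ and has weight $\kappa+2$. So the commutation relation for divided powers gives
\[
e^{(\kappa)}f^{(\kappa)}\G(C^-)=\G(C^-)+[\kappa][M]E^-,\qquad e^{(\kappa)}E^+=[\kappa+1]E^-.
\]
This yields the second equation in (2), with $\gamma^-=[\kappa][M]-[\kappa+1][M-1]$.
\end{proof}

\section{The inductive step}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a cell \emph{good} if $\G(C)$ is bar-invariant and projective; an empty cell is good. We must show that every cell is good. By (R1) and Proposition~\ref{cross}, crossing a wall with $X$ empty does not affect whether a cell is good.

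We use induction on $w$. If $w=0$ then $X$ is always empty, and we can move $Y$ to the pins of the empty partition. So suppose $w\geq1$. By the inductive hypothesis, Lemma~\ref{face} and Proposition~\ref{cross}(1), the vectors $E^\pm$ arising at any wall are pure.

Let $C$ be a non-empty cell, and let $[Y_z,Y_{z+1}]$ be the interval for $v_1$. We will move only these two pins, to positions $y$ and $y'$ with $Y_z\leq y<y'\leq Y_{z+1}$. The resulting polytope is
\[
C[y,y']=\{v\in C\mid y\leq v_1\leq y'\}.
\]
Let $\ell_1<\dots<\ell_d$ be the values strictly between $Y_z$ and $Y_{z+1}$ taken by $v_1$ at vertices of $C$. We use a second induction on $d$.

Suppose that during this motion we meet a single wall, and that $X$ is non-empty. One end of $\Pi$ is $\pm y$ or $\pm y'$. Only $v_1$ can take the value $y$ or $y'$, so the other end is a fixed pin or $h/2$. Hence each vertex of $X$ is anchored for the original pins, and is a vertex of $C$. So the moving pin lies at one of the $\ell_j$. It follows that we can move $y$ and $y'$ inwards without affecting whether the cell is good, as long as neither passes any $\ell_j$.

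If $d=0$, then $C$ has vertices on both of the faces $v_1=Y_z$ and $v_1=Y_{z+1}$. We move $y$ and $y'$ towards a common value which lies on no other wall. This is the boundary case allowed in Section~\ref{walls}, with $X$ non-empty and $J^-$ empty. So $\G(C[y,y'])=E^+$ is pure, and $C$ is good.

Now suppose $d\geq1$. Put $y=\ell_1-\epsilon$ and $y'=\ell_d+\epsilon'$, with $\epsilon$ and $\epsilon'$ small and positive. We consider two positions.

First take $\epsilon$ much smaller than $\epsilon'$, and write $\G_1$ for $\G(C[y,y'])$. Moving $y$ just past $\ell_1$ crosses exactly one wall. Here $X$ is non-empty, since it contains the vertices of $C$ with $v_1=\ell_1$. The cell on the other side is empty or has a smaller value of $d$, so is good. By Proposition~\ref{cross}(2), $\G_1$ is bar-invariant, and
\[
\G_1+\gamma E\quad\text{is projective}
\]
for some $\gamma$ and some pure vector $E$. Each partition in $E$ has the form $\la(v)$, where $v_1$ equals $y$ or $\ell_1$ and the other coordinates lie very close to their own intervals. In particular $y'\notin S(v)$.

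Next take $\epsilon'$ much smaller than $\epsilon$, and write $\G_2$ for $\G(C[y,y'])$. Moving $y'$ just past $\ell_d$, we find in the same way that $\G_2$ is bar-invariant and
\[
\G_2+\gamma'E'\quad\text{is projective}
\]
for some pure vector $E'$. This time, by Proposition~\ref{cross}(1), $E'$ involves a partition $\la(v)$ with $y'\in S(v)$.

We pass from the first position to the second by varying the ratio of $\epsilon$ to $\epsilon'$. If this crosses no wall, then $\G_1=\G_2$. The only wall it can cross is one on which $y+y'\in h\Z$, and for this wall $\Pi$ contains $y'$ or $-y'$. We have seen that $X$ is empty here, and the description of $E$ shows that Lemma~\ref{unex} applies to every partition in $E$. So the appropriate divided power takes $\G_1$ to $\G_2$, and takes $E$ to a pure vector whose partitions $\la(v)$ still satisfy $y'\notin S(v)$.

In either case we obtain a pure vector $E''\neq E'$ such that $\G_2+\gamma E''$ is projective. By Lemma~\ref{two}, $\G_2$ is projective. Hence $C$ is good.
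\end{proof}

\section{Application to spin representations}

Finally we combine our two theorems. Take $h=p$, and use the notation of Section~\ref{assoc}, with signs chosen as in Theorem~\ref{split}.

\begin{cory}\label{groups}
Suppose $C$ is a cell in a spin block of bar-weight $w$, and let $\mu$ be the partition attached to its lowest vertex. Then the columns labelled by $\mu$ in the decomposition matrices of $\hS_m$ and $\hA_m$ are zero outside the rows labelled by the partitions $\la=\la(v)$, for $v$ a vertex of $C$. In these rows they are as follows.
\begin{enumerate}
\item If $\la$ has no part divisible by $p$, then $\chi_\la^\pm$ contains $\varphi_\mu^\pm$ once if $\deg v\equiv0\pmod4$, and contains $\varphi_\mu^\mp$ once if $\deg v\equiv2\pmod4$. It does not contain the other member of the pair.
\item If $\la$ has a part divisible by $p$, then the character of $\Gamma$ labelled by $\la$ contains each of $\varphi_\mu^+$ and $\varphi_\mu^-$ once.
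\item Each character of $\Gamma'$ labelled by $\la$ contains the Brauer character labelled by $\mu$ once.
\end{enumerate}
This describes a proportion at least $1-6w^2/(p-1)$ of the columns of the block, for each of the two groups.
\end{cory}

\begin{proof}
Substitute $\dF_{\la(v)\mu}=q^{\deg v}$ in Theorem~\ref{split}. We have $n_h(\la(v))\leq1$, and $\deg v$ is even when $n_h(\la(v))=0$.
\end{proof}

In particular, the Leclerc--Thibon conjecture holds for all these columns. The columns which we have not determined should correspond to regions which approach the reflecting hyperplanes $v_j=v_l$ and $v_j=0$, or leave the range of the pins. Tsuchioka's example shows that the canonical basis cannot give all of them. For these columns, Theorem~\ref{split} shows that the graded decomposition numbers are all that remains to be found.

\end{document}
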